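# Exact Stability Threshold of the Dark-Soliton Phase in a Dissipative Josephson Junction Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat analytically the stability problem behind the dark-state phase transition that Ceulemans *et al.* found numerically in a Bose-Hubbard chain with one lossy site. In mean-field theory we count the growing modes of the dark soliton exactly, for every finite length, tunneling $J$, and loss rate $\gamma$. Long closed chains have a single threshold, which converges to a function $\gamma_c(J)$ given by an exact formula. It equals $2\mu-2J+O(J^2/\mu)$ at weak tunneling, with $\mu$ the interaction energy, and vanishes at strong tunneling. Below it the soliton amplifies sound. Above it the infinite chain is stable too, so the reported transition is re-entrant and ends at a finite loss rate. We prove bistability with the superfluid for every $J\ge\mu/2$. For an infinite chain of uniform quasi-2D layers, we show that the threshold tends to $2\mu$ as $J\to0$.

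*Introduction.—* Engineered loss can select and protect coherent states of a quantum gas [1,2]. In a chain of superfluid Josephson junctions, one lossy site produces bistability between a full and a nearly empty state [3], which was first modeled on optical bistability [4]. Ceulemans, Begg, Davis, and Wouters [5], building on Ref. [6], identified the empty state with a dark soliton, whose node hides it from the loss. They described a first-order dark-state transition in which the soliton undergoes a Hopf bifurcation once the tunneling exceeds a value $J_t$.

Their evidence is numerical and uses an effective pumped model for the infinite chain. They also saw that finite chains need stronger loss to be stable, which they attributed to reflections from the walls. Other stability studies of this soliton concern the lossless lattice [7–9], or are numerical and treat three sites [10] or the continuum [11,12].

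In this work we obtain the threshold of closed chains exactly, bound that of the infinite chain for all parameters, and prove the coexistence of stable states on which a first-order transition rests. All proofs are given in the Supplemental Material (SM).

*Dark-state phase transition.—* We take the model of Ref. [5] at large site occupation, where the noise drops out. With $\hbar=1$, sites $|j|\le M=L/2$, and hard walls $\psi_{\pm(M+1)}=0$,

$$
i\partial_t\psi_j=-J(\psi_{j-1}+\psi_{j+1})+U|\psi_j|^2\psi_j-\tfrac{i}{2}\gamma\,\delta_{j0}\psi_j .\tag{1}
$$

The soliton is $\psi_j=\sqrt{N_f}\,\phi_je^{-i(\mu-2J)t}$, with $\mu=UN_f$. Here $\phi$ is the odd solution of $J\Delta\phi_j=\mu(\phi_j^2-1)\phi_j$ that is positive for $1\le j\le M$, and $\Delta$ is the lattice Laplacian. We use this exact profile rather than its tanh approximation.

A perturbation $\delta\phi=\frac12[(u+v)e^{-i\omega t}+(u-v)^*e^{i\omega^*t}]$ obeys

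$$
\begin{gathered}
H_+u=(\omega+i\kappa\delta_{j0})v,\qquad H_-v=(\omega+i\kappa\delta_{j0})u,\\
H_\pm=-J\Delta+\epsilon+\mu[(2\pm1)\phi^2-1],
\end{gathered}\tag{2}
$$

where $\kappa=\gamma/2$. The transverse kinetic energy $\epsilon$ is zero until we turn to layers. We call a state *stable* if no mode has $\operatorname{Im}\omega>0$.

Odd modes vanish on the lossy site and have real frequencies. For even modes, eliminating the other sites gives

$$
\begin{pmatrix}a&-b-i\kappa\\-b-i\kappa&d\end{pmatrix}\begin{pmatrix}u_0\\v_0\end{pmatrix}=0 ,\tag{3}
$$

where $a,b,d$ depend on $\omega$ but not on $\gamma$ [Eq. (S4)]. The key fact is that $b$ increases between its poles and has only real, simple zeros $\nu$. The eigenvalue condition then takes the form

$$
\mathcal F(\omega)\equiv\frac{(b+i\kappa)^2-ad}{b}=\omega+i\gamma+\sum_\nu\frac{w_\nu}{\nu-\omega}=0,\qquad w_\nu=\frac{\gamma^2/4-K_\nu}{b'(\nu)},\tag{4}
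$$

with $K_\nu=-a(\nu)d(\nu)$. For $\epsilon=0$ the sum has one further term at $\nu=0$. Its weight is positive for every $L$ if $J\le\mu/2$, and for all large $L$ at any $J$.

The number of growing modes always equals the number of negative weights. In the cases just named,

$$
\#\{\text{growing modes}\}=\#\{\nu:K_\nu>\gamma^2/4\},\qquad \gamma_c(L)^2=4\max_\nu\{K_\nu,0\}.\tag{5}
$$

There is thus a single threshold. As $\gamma$ is lowered through $\gamma_c(L)$, pairs of modes with frequencies $\pm\nu$ become unstable in succession, and none returns. Above $\gamma_c(L)$ the soliton is also nonlinearly stable.

For three sites, Eq. (5) gives $\gamma_c=2U|\psi_1|^2$ at every $J$. This reproduces the numerical threshold $U|\psi_1|^2=0.2$ at $\gamma=0.4$ of Ref. [10].

*Long chains.—* The phonon band of the infinite chain is $0\le\omega\le\omega_m=\sqrt{8J(2J+\mu)}$. At each such frequency the equations

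$$
H_+f=-\omega^2g,\qquad H_-g=-f\qquad(j\ge1)\tag{6}
$$

have one exponentially decaying solution, up to scale. With $h=2J-\mu+\epsilon$, define

$$
A=h-2J\frac{f_1}{f_0}+\omega^2\frac{g_0}{f_0},\qquad B=h-2J\frac{g_1}{g_0}+\frac{f_0}{g_0},\qquad K(\omega)=-AB .\tag{7}
$$

For every $J>0$ the threshold converges:

$$
\gamma_c(J)^2\equiv\lim_{L\to\infty}\gamma_c(L)^2=4\max_{0\le\omega\le\omega_m}K(\omega).\tag{8}
$$

It satisfies

$$
\begin{aligned}
2\sqrt{\mu(\mu-2J)}&<\gamma_c\le2\mu &&(J\le\mu/2),\\
0&<\gamma_c\le\min\{2\sqrt{\mu(3J-\mu)},\,27\sqrt{\mu^3/J}\} &&(J\ge\mu/2),
\end{aligned}\tag{9}
$$

and at weak tunneling

$$
\gamma_c=2\mu-2J+O(J^2/\mu).\tag{10}
$$

At fixed $\gamma<2\mu$, a long closed chain is therefore unstable at weak tunneling and stable at strong tunneling. This is opposite to the orientation of the boundary $J_t$.

The mechanism is a dissipation-induced instability [13]. A phonon reflected from the lossy soliton gains energy exactly when $\gamma^2/4<K(\omega)$. An infinite chain can carry this sound away, whereas walls return it. The instability caused by the walls is slow, since its rate vanishes as $L\to\infty$ wherever the infinite chain is stable, but its threshold stays finite.

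The value $2\mu$ has a simple reading. One neighbor feeds the empty site with a current proportional to $\mu/(\mu^2+\gamma^2/4)$. Its slope in $\mu$ is negative precisely for $\gamma<2\mu$, a form of negative differential conductance [14].

*Application to quasi-2D layers.—* The experimental sites extend transversely [3]. For uniform layers, a mode of transverse momentum $p$ obeys Eq. (2) with $\epsilon=p^2/2m$. The soliton plane now guides a mode that cannot escape along the chain, a lattice version of a known surface wave [15]. In the *infinite* chain, at fixed $\epsilon,\gamma>0$, its growth rate is

$$
\operatorname{Im}\omega=\gamma J^2\,\frac{\epsilon(3\epsilon+2\mu)}{(2\epsilon+\mu)^2}\,
\frac{\mu^2-4\epsilon^2-\gamma^2/4}{(\mu^2-4\mu\epsilon+\gamma^2/4)^2+\gamma^2\epsilon(\epsilon+2\mu)}+O(J^3).\tag{11}
$$

For any $\gamma<2\mu$, sufficiently wide layers are thus unstable at all small $J$. Conversely, for $\gamma\ge2\mu$ and $J\le\mu/2$ we prove stability at every $\epsilon$. The threshold of the layered system therefore tends to exactly $2\mu$ as $J\to0$, with no walls involved.

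At the resonance $\epsilon=\mu/4$, the leading term of Eq. (11) is $11J^2/27\gamma$ for $\gamma\ll\mu$. Lines of equal growth time then follow $J\propto\sqrt\gamma$, the form fitted to the measured upper boundary [3,5]. The experiment is radially trapped and lies outside this expansion, so we claim no quantitative agreement.

*Phase diagram.—* We return to the infinite Bose-Hubbard chain. Its soliton is stable whenever $\gamma\ge\gamma_c(J)$. By Eq. (9), the instability found in Ref. [5] for $J>J_t$ must end at a second, larger tunneling, so the transition is re-entrant. For $\gamma\ge10\mu$ the soliton is stable at every $J$, so the transition line terminates.

The competing superfluid is $\psi_j\propto\sqrt{N_f}\,e^{-ik|j|}$, with $\sin k=\gamma/4J$ and $0<k\le\pi/2$ [3]. We prove that it is stable throughout its range of existence, $\gamma\le4J$, extending a continuum result [12] to the lattice. The empty and full states are thus both stable, at the same background density, for

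$$
\gamma_c(J)\le\gamma\le4J .\tag{12}
$$

Since $\mu(3J-\mu)<4J^2$, this window is nonempty for every $J\ge\mu/2$.

*Conclusion.—* We have obtained the exact boundary of the dark-soliton phase in closed chains, and its weak-tunneling limit in the infinite layered chain. We have also shown that the instability of the infinite 1D chain occupies a bounded region of the $J$–$\gamma$ plane, and that bistability extends to arbitrarily strong tunneling.

These are mean-field results. We have bounded, but not evaluated, the line $J_t$ of the infinite 1D chain, and the constants 27 and 10 are not optimized. The noise-induced switching rates and the radially trapped problem remain open.

---

# Supplemental Material

We set $\mu=1$ and $n_j=1-\phi_j^2$. The restrictions of $H_\pm$ to $1\le j\le M$ are denoted $R_\pm$, and $\mathcal R=\operatorname{diag}(R_+,R_-)$.

## I. Stationary soliton

Assume $2J[1-\cos(\pi/(M+1))]<1$, the condition for the soliton to exist. Started from $\operatorname{sgn}j$, the flow

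$$
\partial_t\phi=J\Delta\phi+\phi-\phi^3\tag{S1}
$$

decreases monotonically on $j\ge1$ and stays above a small multiple of $\sin[\pi j/(M+1)]$. It therefore converges to the largest positive solution $\phi$. Any other positive solution $\tilde\phi$ satisfies $\sum\phi\tilde\phi(\phi^2-\tilde\phi^2)=0$ by Green's identity, so $\phi$ is unique.

The profile is concave and symmetric about $(M+1)/2$, so $\phi_1\le\phi_j<1$. By comparison it increases with $M$. Its limit is the infinite-chain profile, which is obtained from the same flow, is concave, and increases to 1.

Since $R_-\phi=\epsilon\phi$ with $\phi>0$, we have $R_-\ge\epsilon$ and $R_+\ge\epsilon+2\phi_1^2$. We also use *truncated chains*, which keep the infinite profile but cut $R_\pm$ at $M$. For these $R_->0$.

For the infinite profile, the stationary equation and monotonicity give

$$
n_1=J(2-\phi_2/\phi_1)\le J,\qquad 1-\phi_{j-1}\ge(1-\phi_j)\,[1+\phi_j(1+\phi_j)/J].
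$$

Hence $n_j$ decays exponentially. For $J\le1/2$ we have $\phi_j^2\ge1/2$ for $j\ge1$, and so

$$
n_{j+1}\le\min(J,\tfrac13)\,n_j\qquad(j\ge1).\tag{S2}
$$

The differences $s_{j+1/2}=\phi_{j+1}-\phi_j$ obey

$$
J\Delta s_{j+1/2}=(\phi_j^2+\phi_j\phi_{j+1}+\phi_{j+1}^2-1)\,s_{j+1/2}.\tag{S3}
$$

Finally, let $G_{jk}$, for $0\le j\le k$, solve $H_-G=0$ in $j$, starting from $G_{kk}=0$ and $G_{k-1,k}=1/J$. For $j<k$ it is a principal minor of $R_-$ divided by $J^{k-j}$, and is positive. The same holds with $H_+$. For $\epsilon=0$, concavity gives $G_{jk}\le(k-j)/J$, and $G_{0k}=\phi_k/(J\phi_1)$.

## II. Linear stability analysis

### A. Finite chains

The odd modes satisfy $R_+x=y$ and $R_-y=\omega_n^2x$, normalized by $x\cdot y=1$. The $\omega_n^2\ge0$ are the eigenvalues of $R_+^{1/2}R_-R_+^{1/2}$, so these modes do not grow. Write $\alpha_n=x_1$ and $\beta_n=y_1$.

Let $\mathcal G$ be the site-1 block of $(\mathcal R-\omega\sigma_x)^{-1}$. The matrix in Eq. (3) is $h-(\omega+i\kappa)\sigma_x-2J^2\mathcal G$. Expanding in the odd modes gives

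$$
\begin{gathered}
a=a_*-2J^2\sum_n\frac{\omega^2\alpha_n^2}{\omega_n^2-\omega^2},\qquad
d=h-2J^2\sum_n\frac{\beta_n^2}{\omega_n^2-\omega^2},\\
b=\omega+2J^2\sum_n\frac{\omega\,\alpha_n\beta_n}{\omega_n^2-\omega^2},
\end{gathered}\tag{S4}
$$

with $a_*=h-2J^2(R_+^{-1})_{11}$.

*Positivity.* For real $\omega$, solve Eq. (6) inward from $f_{M+1}=g_{M+1}=g_M=0$ and $f_M=1$. Then $g_j=\sum_{k>j}G_{jk}f_k$, and $f$ is a similar positive sum. By induction, $f_j,g_j>0$ for $0\le j<M$. At $\omega=\omega_n$, Green's identity gives

$$
J\alpha_nf_0=\sum_{j\ge1}(\omega_n^2x_jg_j+y_jf_j)=J\beta_ng_0 .
$$

A mode with $\alpha_n=\beta_n=0$ vanishes by recursion. Hence each $\omega_n^2$ is simple and $\alpha_n\beta_n>0$. It follows that $\operatorname{Im}b\ge\operatorname{Im}\omega$ in the upper half plane. The zeros of $b$ are real and simple, have $b'>0$, and interlace its poles.

*Secular equation.* At $\pm\omega_n\ne0$ the double poles of $b^2-ad$ cancel, so $\mathcal F$ is regular there. At a zero $\nu$ of $b$, it has the pole written in Eq. (4). If the lowest frequency is $\omega_0=0$, Eq. (S4) gives one further pole, with weight

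$$
w_0=-a_*\beta_0/\alpha_0 .
$$

For $J\le1/2$ and $\epsilon=0$ we have $a_*<h\le0$, so $w_0>0$. Together with $\mathcal F=\omega+i\gamma+O(1/\omega)$, these facts prove Eq. (4). The characteristic polynomial of the even sector is proportional to $b\,\mathcal F\prod_n(\omega_n^2-\omega^2)$, and hence to $\mathcal F\prod_\nu(\omega-\nu)$, where the last product runs over all terms in Eq. (4).

*Counting.* If a weight vanishes, $\nu$ is a real eigenvalue and its term drops out. Hold the remaining weights fixed and increase the coefficient $\gamma$ in $\omega+i\gamma$. No root crosses the real axis, because $\operatorname{Im}\mathcal F=\gamma$ there. For large $\gamma$, one root lies near $-i\gamma$ and the others near $\nu-iw_\nu/\gamma$. The number of growing modes is therefore the number of negative weights, which proves Eq. (5). The argument holds for any $\epsilon\ge0$ and for truncated chains.

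*Evaluating $K_\nu$.* Take any solution of Eq. (6) with $f_{M+1}=g_{M+1}=0$ and $f_0g_0\neq0$. Applying the lossless matrix in Eq. (3) to $(f_0,-\omega g_0)$ gives

$$
A=a+\omega b\,g_0/f_0,\qquad B=d+b\,f_0/(\omega g_0).
$$

Thus $K_\nu=-AB$ at every zero $\nu\neq0$. Also $a_*=A(0)$.

For three sites, put $\mu_1=U|\psi_1|^2$. Then $a=-\mu_1$, $b=\omega-2J^2/\omega$, and $d=-\mu_1+4\mu_1J^2/\omega^2$, so $K_\nu=\mu_1^2$.

*Nonlinear stability.* Let $\epsilon=0$, $w_0>0$, and $\gamma>\gamma_c(L)$, so that all even modes are strictly damped. Within a small distance $\delta$ of the circle $e^{i\theta}\phi$, and after removing the phase $\theta$, the even part of $\psi$ obeys the linearized equation with $O(\delta)$ corrections to its coefficients. It therefore decays exponentially. The energy of the odd part, in the rotating frame, has a nondegenerate minimum on that circle and changes at a rate quadratic in the even part. The solution thus stays $O(\delta)$-close and loses only a fraction $O(\delta^2)$ of its atoms.

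### B. Long and infinite chains

Let $\epsilon=0$. The first two steps apply to both closed and truncated chains.

*The zeros fill the band.* Long wave packets in the middle of the half chain are approximate odd modes. The $\omega_n$, and by interlacing the $\nu$, therefore become dense in $[0,\omega_m]$.

There are no zeros at $\omega\ge\omega_m$. To see this, let $\mathcal R_u$ be $\mathcal R$ with $\phi^2$ replaced by 1. For block-diagonal $\mathcal R'$ with $0\le\mathcal R'\le\mathcal R_u$, the matrix $\mathcal R'-\omega\sigma_x$ is invertible, since $\|R'_+\|\|R'_-\|<\omega_m^2$. Its inverse decreases as $\mathcal R'$ increases, so $\mathcal G_u\le\mathcal G\le-\sigma_x/\omega$. The uniform problem splits into $-J\Delta+1\pm\sqrt{1+\omega^2}$, and $\sqrt{1+\omega^2}-1\ge4J$ gives $\mathcal G_u\ge-1/J$. Hence $b\ge\omega-J-J^2/\omega>0$.

*Convergence.* The matrix $4J+2-R_+$ has nonnegative entries and norm at most $4J+2-2\phi_1^2$. The Neumann series shows that $R_+^{-1}$ has nonnegative entries and that $(R_+^{-1})_{j1}\le Ce^{-cj}$, uniformly for large $M$. For the positive solution of Sec. II A,

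$$
f_j=Jf_0(R_+^{-1})_{j1}-\omega^2(R_+^{-1}g)_j\le JCf_0e^{-cj}.\tag{S5}
$$

Since $G_{jk}\le(k-j)/J$, a similar bound holds for $g$.

Normalize $f_0=1$. Any sequence with $M\to\infty$ and converging $\omega$ then has a subsequence that tends to a nonnegative, exponentially decaying solution of Eq. (6). This limit has $g_0=\sum_{k\ge1}\phi_kf_k/(J\phi_1)>0$.

Far from the core, the multipliers of Eq. (6) obey $J(z+z^{-1}-2)=1\pm\sqrt{1+\omega^2}$. For $\omega$ in the band, exactly one lies inside the unit circle. The coefficients converge exponentially, so the exponentially decaying solution is unique up to scale.

Consequently $A$ and $B$ converge uniformly on the band to continuous limits. Section III B shows that $A(0)<0$, so $w_0>0$ for large $M$. This proves Eq. (8).

*Infinite chain.* For $\gamma>\gamma_c$ and large $M$, all weights are positive. In the upper half plane $\operatorname{Im}\mathcal F\ge\gamma$, and so

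$$
|(b+i\kappa)^2-ad|\ge\gamma\operatorname{Im}\omega .\tag{S6}
$$

As $M\to\infty$, $\mathcal R$ converges strongly. The resolvents are bounded uniformly in $M$, because

$$
\omega(\sigma_x\mathcal R-\omega)^{-1}=\sigma_x\mathcal R^{1/2}(\mathcal R^{1/2}\sigma_x\mathcal R^{1/2}-\omega)^{-1}\mathcal R^{1/2}-1
$$

and the middle operator is Hermitian. Thus $a,b,d$ converge locally uniformly for $\operatorname{Im}\omega>0$, and Eq. (S6) holds for the infinite chain. By continuity it holds at $\gamma=\gamma_c$ too. The same convergence shows that finite-chain growth rates vanish wherever the infinite chain is stable.

*Sound amplification.* For a bounded even mode with $0<\omega<\omega_m$, Green's identity with $(f,-\omega g)$ gives

$$
u_0(Af_0+i\kappa\omega g_0)=v_0(\omega Bg_0+i\kappa f_0).
$$

The mean power absorbed by the lossy site is proportional to $\gamma\omega\operatorname{Re}(u_0^*v_0)$. By this relation it is a positive multiple of $\kappa^2-K(\omega)$.

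## III. Bounds on the threshold

### A. Weak tunneling

Let $J\le1/2$, $\epsilon\ge0$, and $\omega\ne0$, and consider a truncated chain. Set

$$
Q_j=f_j/g_j,\qquad X_j=Jf_{j-1}/f_j,\qquad Y_j=Jg_{j-1}/g_j .
$$

Equation (6) becomes

$$
X_j=h+3\phi_j^2+\frac{\omega^2}{Q_j}-\frac{J^2}{X_{j+1}},\qquad
Y_j=h+\phi_j^2+Q_j-\frac{J^2}{Y_{j+1}},\qquad
Q_{j-1}=\frac{Q_jX_j}{Y_j}.
$$

Choose the solution with $Q_M=1+\sqrt{1+\omega^2}$ and $1/X_{M+1}=1/Y_{M+1}=0$. Define

$$
z_j=Q_j-\frac{\omega^2}{Q_j},\quad \delta_j=Y_j-X_j,\quad \tau_j=\frac{J^2}{X_jY_j},\quad \theta_j=\frac{Q_j}{Y_j}+\frac{\omega^2}{Q_jX_j}.
$$

Then

$$
z_j=2-\sum_{k>j}\theta_k\delta_k,\qquad \delta_j=z_j-2\phi_j^2+\tau_{j+1}\delta_{j+1},\qquad B-A=z_0+2\tau_1\delta_1 .
$$

We show by downward induction that, for $j\ge1$,

$$
X_j,Y_j\ge1,\qquad 0\le\delta_j\le2n_j,\qquad 2\tau_j\le\theta_j\le2 .
$$

Suppose this holds for all $k>j$. Equation (S2) gives $\sum_{k>j}n_k\le n_j/2$, so $Q_j\ge z_j\ge2\phi_j^2\ge1$ and $\delta_j\ge0$. From $\theta_{j+1}\ge\tau_{j+1}$ we get $\delta_j\le2n_j$. Since $n_j\le J$, the recursions give $X_j\ge1+\omega^2/Q_j$ and $Y_j\ge Q_j$, so $\theta_j\le2$. Finally, $\theta_j/\tau_j\ge Q_jX_j/J^2\ge4$.

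It follows that

$$
2-6J\le B-A\le2-(\theta_1-2\tau_1)\delta_1\le2 .
$$

Hence $K_\nu=-AB\le(B-A)^2/4\le1$ for every $\nu\neq0$.

For $\epsilon=0$, Sec. II B transfers this bound to the whole band, giving $\gamma_c\le2$. In that case we also have $\theta_1\ge1-2J$, $\tau_1\le J^2$, and $\delta_1\ge2J-O(J^2)$. Therefore

$$
\gamma_c\le2-2J+O(J^2).\tag{S7}
$$

### B. Sign and size of $A(0)$

In the rest of Sec. III the chain is infinite, $\epsilon=0$, and $f,g$ are extended evenly to $j<0$. The minimum of $\langle x,H_+x\rangle$ over even $x$ with $x_0=1$ is $A(0)$. Its negativity at weak and at strong tunneling is familiar from the lossless problem [7–9]. We need it for all $J$, with a bound, and use positivity in Fourier space in the spirit of Ref. [16].

Call an even summable sequence on $\mathbb Z$ or $\mathbb Z+\frac12$ *admissible* if $\hat x(k)=\sum x_j\cos kj$ is nonnegative and nonincreasing on $[0,\pi]$. Admissibility is preserved by sums, by $e^{tJ\Delta}$, and by the average $\bar x_j=(x_{j-1/2}+x_{j+1/2})/2$. It is also preserved by pointwise products, because a convolution of symmetric decreasing functions on a circle is symmetric decreasing. On $\mathbb Z+\frac12$ one uses the circle of length $4\pi$ and $\hat x(2\pi-k)=-\hat x(k)$.

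Under the flow (S1),

$$
\partial_tn=(J\Delta-2)n+2n^2+2J\,\overline{s^2},\qquad
\partial_ts=(J\Delta-2)s+3\bar ns+\tfrac12s^3 .
$$

The initial data, $\hat n=1$ and $\hat s=2\cos(k/2)$, are admissible. Duhamel iteration preserves this property. By dominated convergence, the stationary $n$ and $s$ are admissible.

Let $F(k)=\hat s(k)/[2\sin(k/2)]$ for $0<|k|<\pi$, and $F=0$ for $|k|\ge\pi$. It is odd, and positive and decreasing on $(0,\pi)$. The function

$$
\Phi(x)=\frac1\pi\int_0^\pi F(k)\sin kx\,dk=\operatorname{sgn}x+O(x^{-2})
$$

interpolates $\phi_j$. Let $P$ be the Fourier transform of $1-\Phi^2$, supported in $[-2\pi,2\pi]$. For $\pi<k<2\pi$,

$$
P(k)=\frac1{2\pi}\int_{k-\pi}^{\pi}F(q)F(k-q)\,dq ,
$$

which is strictly decreasing. For $0\le k\le\pi$, Poisson summation gives $P(k)=\hat n(k)-P(2\pi-k)$. Hence $P$ is nonincreasing on $[0,\infty)$.

The residual $r=-J\Delta\Phi-(1-\Phi^2)\Phi$ vanishes on the integers. Its transform is $iT$, with $T$ odd and supported in $[-3\pi,3\pi]$. For $\pi<k<3\pi$,

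$$
T(k)=\frac1{2\pi}\int_0^\pi F(q)\,[P(k-q)-P(k+q)]\,dq>0 .
$$

Put $\chi_j=\Phi'(j)$, so that $\hat\chi=kF>0$ and $(H_+\chi)_j=r'(j)$. Poisson summation of $r$ and $r'$ gives

$$
\widehat{H_+\chi}(k)=-2\pi\,[T(2\pi+k)+T(2\pi-k)]<0\qquad(|k|<\pi).
$$

Thus $\langle\chi,H_+\chi\rangle<0$, and **$A(0)<0$ for every $J$**.

Because this transform has one sign,

$$
|(H_+\chi)_j|\le-(H_+\chi)_0=\chi_0(1-\langle e\rangle),
$$

where $\langle e\rangle$ is the mean of $e(k)=2J(1-\cos k)$ on $(0,\pi)$ with weight $kF$. The function $8\sin k-\sin2k$ is concave there, so its ratio to $k$ decreases. Changing the weight to $(8\sin k-\sin2k)F$ therefore lowers the mean, to $(8n_1\phi_1-n_2\phi_2)/(8\phi_1-\phi_2)$. With $\phi_2=(2-n_1/J)\phi_1$,

$$
1-\langle e\rangle\le\frac{8\phi_1^3-\phi_2^3}{8\phi_1-\phi_2}\le\frac{2\phi_1^2}{J}.
$$

By Eq. (S3), $s_{j-1/2}$ is a supersolution of $H_+$ on $j\ge1$, while $f$ is a subsolution. For every $\omega$, therefore,

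$$
f_j\le f_0\,s_{j-1/2}/\phi_1\le f_0,\qquad \sum_{j\in\mathbb Z}f_j\le3f_0/\phi_1 .\tag{S8}
$$

At $\omega=0$ we have $A(0)f_0\chi_0=\langle f,H_+\chi\rangle$, which gives

$$
|A(0)|\le6\phi_1/J .\tag{S9}
$$

### C. Arbitrary tunneling

*Lower bound.* We have $g_j=\sum_{k>j}G_{jk}f_k$ and $f_j=\sum_{k>j}G_{jk}(2\phi_k^2f_k+\omega^2g_k)$. Hence $f_j\ge2\phi_{j+1}^2g_j$, and

$$
J\Delta g_j\ge(\phi_j^2+2\phi_{j+1}^2-1)g_j\qquad(j\ge1).
$$

Green's identity with Eq. (S3) then gives $g_1/g_0\le s_{3/2}/s_{1/2}=1-n_1/J$. Therefore

$$
B\ge2n_1-1+2\phi_1^2=1
$$

at every $\omega$. So $K(0)\ge|A(0)|>\max(0,1-2J)$. This proves the lower bounds in Eq. (9) and, with Eq. (S7), Eq. (10).

*Upper bounds.* Since $B>0$, only frequencies with $A<0$ matter. There $|A|\le|A(0)|$, by Eq. (S5).

Let $J\ge1/2$, so that $h\ge0$, and put $\rho=f_1/f_0\le1$. From $g_0\ge f_1/J$,

$$
K\le(2J\rho-h)(h+J/\rho)\le3J-1,
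$$

because the middle expression increases with $\rho$.

Now let $J\ge1$. Summing $H_-g+f=Bg_0\delta_{j0}$ over $j$ and using Eq. (S8) gives $B\le3f_0/(\phi_1g_0)$. When $A<0$, the even extension obeys $J\Delta f_j\ge-f_0$ for all $j$, so $f_j\ge f_0(1-j^2/2J)$. Likewise $J\Delta\phi_j\ge-j\phi_1$ gives $\phi_j\ge j\phi_1(1-j^2/6J)$. Keeping only $j\le\sqrt J$,

$$
\frac{g_0}{f_0}=\frac{\sum_{j\ge1}\phi_jf_j}{J\phi_1f_0}\ge\frac5{12J}\sum_{1\le j\le\sqrt J}j\ge\frac5{48}.
$$

With Eq. (S9), $K\le173/J$. For $1/2\le J<1$ this already follows from $K\le3J-1$, so Eq. (9) is proved. Using its first upper bound for $J\le8$ and its second for $J\ge8$ gives $\gamma_c<10$.

## IV. Quasi-2D layers

*Stability.* Let $J\le1/2$. For truncated chains, Sec. III A gives $K_\nu\le1$ for all $\nu\ne0$ and all $\epsilon$. At the remaining zero $\nu=0$ we have $d(0)\le a(0)<h\le\epsilon$, so $K_0>0$ requires $a>0>d$. Then $\epsilon>0$ and $d(0)\ge-2J^2/\epsilon$, which gives $K_0\le2J^2<1$. All weights are thus positive for $\gamma>2$. The limiting argument that follows Eq. (S6) proves stability of the infinite chain for $\gamma\ge2$.

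*Guided mode.* Fix $\epsilon,\gamma>0$. At $J=0$ each full site has a mode of frequency $E=\sqrt{\epsilon(\epsilon+2)}$, with $u^2=\epsilon/E$ and $v^2=(\epsilon+2)/E$. Its particle and hole weights are $W_\pm=(1+\epsilon\pm E)/2E$.

We have $n_j=J\delta_{j1}+O(J^2)$ for $j\ge1$. Degenerate perturbation theory in the odd sector then gives the effective operator

$$
E+J\,\frac{1+\epsilon}{E}\,(-\Delta-V\delta_{j1})+O(J^2),\qquad V=\frac{1+2\epsilon}{1+\epsilon}>1 .
$$

Its leading part has one bound state, $V^{-j}$, with weight $Z=1-V^{-2}$ on site 1. The corresponding exact odd eigenvalue is real, simple, and separated from the band by a gap of order $J$.

In the even sector, eliminating site 0 adds $-2J^2[h-(\omega+i\kappa)\sigma_x]^{-1}$ on site 1. This is small compared with the gap, so it shifts the eigenvalue by

$$
-2J^2Z\left[\frac{W_+}{\epsilon-1-E-i\kappa}+\frac{W_-}{\epsilon-1+E+i\kappa}\right]+O(J^3).
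$$

The imaginary part is Eq. (11).

## V. Uniform superfluid

Let $w_j$ be the vector of particle and hole amplitudes, measured relative to the local phase $e^{-ik|j|}$. For $j\ge1$,

$$
J(Dw_{j+1}+D^{-1}w_{j-1})=\mathcal Vw_j,\qquad D=\operatorname{diag}(e^{-ik},e^{ik}),\tag{S10}
$$

where $\mathcal V=2J\cos k+1+\sigma_x-\omega\sigma_z$ is symmetric. We extend solutions of Eq. (S10) to all $j$.

The bulk spectrum is real because $\cos k\ge0$. For $\operatorname{Im}\omega>0$, no multiplier lies on the unit circle. Continuity from large $|\omega|$ shows that two of them, $z_1$ and $z_2$, lie inside. The decaying solutions form a two-dimensional space and obey $w_{j+1}-(z_1+z_2)w_j+z_1z_2w_{j-1}=0$.

If such a solution has $w_0=0$, then $w_1=-z_1z_2w_{-1}$, whereas Eq. (S10) gives $w_1=-D^{-2}w_{-1}$. Since $|z_1z_2|<1$, the solution vanishes. This excludes growing odd modes. It also shows that a decaying solution is determined by its value at one site, and that this value is arbitrary.

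For an even mode, put $y_j=w_{j+1}-w_j$, which also solves Eq. (S10). Because $\kappa=2J\sin k$, the equation on the lossy site is equivalent to $D^{-1}y_{-1}=-Dy_0$.

Let $x$ be any decaying solution of Eq. (S10) with $k\to-k$. The Wronskian $x_{j-1}^TDy_j-x_j^TD^{-1}y_{j-1}$ is independent of $j$ and tends to zero. At $j=0$ this gives

$$
(x_{-1}+x_0)^TDy_0=0 .
$$

No decaying multiplier equals $-1$, so $x_{-1}+x_0$ is arbitrary. Hence $y_0=0$, so $y$ and then $w$ vanish. The superfluid has no growing mode for any $\gamma\le4J$.
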